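\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{ex}[lemma]{Example}

\begin{document}
\title[Weak admissibility over infinitely ramified fields]{On weakly admissible isocrystals over infinitely ramified base fields}
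\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a complete valued extension of $\breve\Q_p$, not necessarily discretely valued. We give a necessary and sufficient condition for weak admissibility to imply admissibility over $L$ in all weights. The implication holds for completed towers of weakly ramified extensions. It fails for towers whose ramification breaks tend to infinity, including some of finite conductor. We also disprove the direct mixed characteristic analogue of a criterion of Hartl.
\end{abstract}

\maketitle

\section{Introduction}

Colmez and Fontaine \cite{CF} proved that over a complete discretely valued field of mixed characteristic with perfect residue field, every weakly admissible filtered isocrystal comes from a crystalline Galois representation. Further proofs are due to Berger \cite{Berger}, Kisin \cite{Kisin} and Fargues--Fontaine \cite{FF}. Brinon \cite{Brinon} obtained a version for imperfect residue fields.

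The period domains of Rapoport--Zink \cite{RZ} have points over arbitrary complete valued fields, and there the theorem can fail. Hartl \cite{Hartl13} and Faltings \cite{Faltings} showed that the admissible locus is in general smaller than the weakly admissible one. Chen--Fargues--Shen \cite{CFS} classified the basic minuscule data for which the two loci agree.

The complementary problem is to determine the \emph{fields} over which weak admissibility implies admissibility. In equal characteristic, Hartl \cite[Theorem~2.5.3]{Hartl11} proved the implication for all Hodge--Pink lattices under the following hypothesis: the completed maximal unramified extension of the base field contains no nonzero topologically nilpotent element together with all of its $p$-power roots. This article treats the problem in mixed characteristic.

We use the following notation. Let $p$ be any prime, $k=\overline{\mathbb F}_p$ and $K=\breve\Q_p=W(k)[1/p]$. A \emph{complete field} is an extension $L/K$ that is complete for a real valuation $v$ extending that of $K$, with $v(p)=1$. Let $C$ be the completed algebraic closure of $L$, and let $G_L$ be the absolute Galois group. The tilt of $L$ is
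\[L^\flat=\varprojlim_{x\mapsto x^p}L=(C^\flat)^{G_L}.\]
A \emph{Hodge--Pink isocrystal} over $L$ is an isocrystal $D$ over $k$ together with a $G_L$-stable $\BdR^+$-lattice in $D\otimes_K\BdR$. For $L/K$ finite, this is the same as a filtered isocrystal. We call $L$ a \emph{Colmez--Fontaine field} if every weakly admissible Hodge--Pink isocrystal over $L$ is admissible; see Definition~\ref{def:adm}.

Let $X_h$ be the Fargues--Fontaine curve of $C^\flat$ with coefficient field $\Q_{p^h}$. Every $G_L$-stable divisor $Z$ on $X_h$ gives rise to a character $\chi_Z\colon G_L\to\Q_{p^h}^\times$. For the distinguished point of $X_h$, this is the Lubin--Tate character.

\begin{thm*}[Admissibility criterion, Theorem~\ref{thm:criterion}]
A complete field $L$ is a Colmez--Fontaine field if and only if $\chi_Z\neq1$ for all $h\geq1$ and all nonzero $G_L$-stable divisors $Z$ on $X_h$.
\end{thm*}

The proof of sufficiency adapts the argument of Fargues--Fontaine \cite[Chapter~10]{FF}. For necessity, we turn a relation between the characters into a lattice that is weakly admissible but not admissible.

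Our main application concerns algebraic extensions. Let $K_0\subset K_1\subset\cdots$ be finite extensions of $K$, and let $L$ be the completion of their union. We write $v_{K_n}$ for the multiple of $v$ with $v_{K_n}(K_n^\times)=\Z$, and $\fD$ for the different. Put $d_n=v_{K_n}(\fD_{K_{n+1}/K_n})$. Consider the following two conditions:
\begin{itemize}
\item[(R1)] there is a constant $c$ such that $v_{K_n}(\fD_{K_m/K_n})\leq c$ for all $m\geq n$;
\item[(R2)] every $K_{n+1}/K_n$ has degree $p$, and $d_n\to\infty$.
\end{itemize}
A cyclic step of degree $p$ with ramification break $b$ has $d_n=(b+1)(p-1)/p$. Condition (R1) holds for every tower of weakly ramified Galois extensions, that is, extensions with trivial second ramification group.

\begin{thm*}[Admissibility in towers, Theorem~\ref{thm:towers}]
If \textup{(R1)} holds, then $L$ is a Colmez--Fontaine field. If \textup{(R2)} holds, then it is not, and there is a counterexample of rank $5$ given by a two-step filtration.

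In particular, if all steps have degree $p$ and $(d_n)$ is non-decreasing, then $L$ is a Colmez--Fontaine field if and only if $(d_n)$ is bounded.
\end{thm*}

This threshold differs from the division of Coates--Greenberg \cite{CG} into deeply ramified extensions and extensions of finite conductor. For instance, let $\pi_0=p$ and
\[\pi_{n+1}^p-\pi_n^{b_n}\pi_{n+1}=\pi_n.\]
The choices $b_n=1$ and $b_n=n+1$ both give extensions of finite conductor with value group $\Z[1/p]$. The completion of the first is a Colmez--Fontaine field, while that of the second is not.

The proof rests on an elementary lemma relating the different to approximate $p$th roots. Under (R1), it shows that $L^\flat$ is trivially valued. We combine this with an extension to $L$ of the theorem of Tate and Sen \cite{Tate,Sen} on periods of characters. Under (R2), we form the limit of the powers $\pi_n^{p^n}$, as in the theory of the field of norms \cite{Wintenberger}. This limit exists even when the conductor is finite. A related phenomenon underlies the non-surjective endomorphisms of Kedlaya--Temkin \cite{KT}.

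Every Colmez--Fontaine field has a trivially valued tilt. Hartl's theorem suggests the converse, but our last result shows that it is false.

\begin{thm*}[Failure of the tilting criterion, Theorem~\ref{thm:tilt}]
There is a complete field $L$ with residue field $k$ and $L^\flat=k$ that is not a Colmez--Fontaine field. A counterexample exists in rank $2$.
\end{thm*}

Two limitations should be noted. The first theorem covers all complete fields, but we express it in terms of ramification only under (R1) or (R2), and these conditions do not exhaust the algebraic extensions of $K$. In the third theorem, the lattice is not minuscule, and we do not claim that $L$ is topologically finitely generated.

Section~\ref{sec:prelim} recalls what we need about the curve. The criterion is proven in Section~\ref{sec:geom}. Section~\ref{sec:ram} contains the ramification estimates, which are applied to towers in Section~\ref{sec:towers}. The field of the third theorem is constructed in Section~\ref{sec:tilt}.

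\section{Preliminaries on the Fargues--Fontaine curve}\label{sec:prelim}

Let $L$ be a complete field, and let $B$ be the Fr\'echet period ring of $C^\flat$. It is an integral $K$-algebra with commuting actions of $\varphi$ and $G_L$, and with an equivariant map $\theta\colon B\to C$. Put
\[X_h=\operatorname{Proj}\bigoplus_{d\geq0}B^{\varphi^h=p^d},\qquad X=X_1.\]
The following facts are proven in \cite[Chapters 4, 6 and 8]{FF}.
\begin{itemize}
\item[(F1)] We have $B^{\varphi^h=1}=\Q_{p^h}$, and $B^{\varphi^h=p^d}=0$ for $d<0$. The closed points $x$ of $X_h$ correspond to the lines $\Q_{p^h}t_x\subset B^{\varphi^h=p}$. Every nonzero element of $B^{\varphi^h=p^d}$ is a scalar times a product of $d$ elements $t_x$, and the points $x$ are unique up to order.
\item[(F2)] The map $\varepsilon\mapsto\log[\varepsilon]$ is an equivariant isomorphism $1+\mathfrak m_{C^\flat}\to B^{\varphi=p}$. The kernel of $\theta$ on $B^{\varphi=p}$ is a line $\Q_pt$. It defines a point $\infty\in X$ with completed local ring $\BdR^+$.
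\item[(F3)] The points of $X_h$ above $\infty$ are defined by $t_h,\varphi(t_h),\dots,\varphi^{h-1}(t_h)$, where $G_L$ acts on $t_h$ through the Lubin--Tate character $\chi_h\colon G_K\twoheadrightarrow\Z_{p^h}^\times$. The map $x\mapsto\sum_{n\in\Z}p^{-n}[x^{p^{hn}}]$ is a bijection $\mathfrak m_{C^\flat}\to B^{\varphi^h=p}$.
\item[(F4)] Vector bundles on $X$ have Harder--Narasimhan filtrations, and each is a direct sum of stable bundles $\cO(\lambda)$ of slope $\lambda\in\Q$. There is an exact tensor functor $D\mapsto\cE(D)$ from isocrystals to $G_L$-equivariant bundles with
\[H^0(X,\cE(D)(m))=(D\otimes_KB)^{\varphi=p^m}.\]
It sends the simple isocrystal of slope $\lambda$ to $\cO(-\lambda)$.
\end{itemize}
Subbundles are always saturated. We write $\widehat\cE$ for the completed stalk of a bundle $\cE$ at $\infty$.

Let $(D,\Xi)$ be a Hodge--Pink isocrystal. We let $\cE(D,\Xi)$ be the equivariant bundle that agrees with $\cE(D)$ away from $\infty$ and has completed stalk $\Xi$. For a subisocrystal $D'\subset D$, put $\Xi_{D'}=\Xi\cap(D'\otimes\BdR)$. Then $\cE(D',\Xi_{D'})$ is a subbundle of $\cE(D,\Xi)$.

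\begin{defn}\label{def:adm}
The pair $(D,\Xi)$ is \emph{weakly admissible} if $\deg\cE(D,\Xi)=0$ and $\deg\cE(D',\Xi_{D'})\leq0$ for all subisocrystals $D'$. It is \emph{admissible} if $\cE(D,\Xi)$ is semistable of slope $0$.
\end{defn}

In the admissible case the bundle is trivial by (F4). Its global sections then form a $\Q_p$-representation of $G_L$ of dimension $\dim D$.

\begin{rem}\label{rem:filtration}
The stable lattices between $\widehat{\cE(D)}$ and $t^{-1}\widehat{\cE(D)}$ correspond to subspaces of $D\otimes L$, that is, to two-step filtrations.

Suppose that $L$ is the completion of an algebraic extension with bounded different. Then $\theta$ identifies $(\BdR^+)^{G_L}$ with $L$, by a theorem of Iovita--Zaharescu \cite{IZ}. Hence every filtration on $D\otimes L$ defines a stable lattice $\mathrm{Fil}^0((D\otimes L)\otimes_L\BdR)$, and Definition~\ref{def:adm} becomes the usual one. This applies to all towers satisfying (R1).
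\end{rem}

\begin{defn}
Let $Z=\sum n_x[x]$ be a $G_L$-stable divisor on $X_h$, and put $t_Z=\prod t_x^{n_x}\in\operatorname{Frac}B$. The character $\chi_Z\colon G_L\to\Q_{p^h}^\times$ is defined by $g(t_Z)=\chi_Z(g)\,t_Z$.
\end{defn}

\section{Geometric considerations}\label{sec:geom}

\subsection{Stable subbundles}

\begin{lemma}\label{lem:subbundles}
Assume that $\chi_Z\neq1$ for all $h$ and all nonzero stable divisors $Z$ on $X_h$. Then every $G_L$-stable subbundle $\cS\subset\cE(D)$ is of the form $\cE(D')$ for a subisocrystal $D'$.
\end{lemma}

\begin{proof}
Suppose first that $\cS\cong\cO(-m)$ has rank one. Then $H^0(X,\cS(m))$ is a $G_L$-stable line $\Q_pf$ in $(D\otimes B)^{\varphi=p^m}$. By the Dieudonn\'e--Manin theorem, there are an integer $h$ and a basis $(e_i)$ of $D$ with $\varphi^he_i=p^{a_i}e_i$. Write $f=\sum e_i\otimes f_i$. Then $f_i\in B^{\varphi^h=p^{hm-a_i}}$, and $G_L$ acts on all $f_i$ through the same character.

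If $f_i$ and $f_j$ are nonzero, then $\Div f_i-\Div f_j$ is a stable divisor with trivial character. It is therefore zero, and $f_i/f_j\in\Q_{p^h}\subset K$ by (F1). Thus $f=e\otimes b$ with $e\in D$ and $b\in B$. Since $\varphi f=p^mf$, the line $Ke$ is $\varphi$-stable, and $\cS=\cE(Ke)$.

Now let $\cS$ have rank $r$. By the first case, $\bigwedge^r\cS=\cE(\Delta)$ for a subisocrystal $\Delta\subset\bigwedge^rD$ of rank one. Let $D'$ be the kernel of the map $D\to\bigwedge^{r+1}D\otimes\Delta^\vee$ given by the wedge product. As $\cE$ is an exact tensor functor, $\cE(D')=\cS$.
\end{proof}

\begin{lemma}\label{lem:relation}
Assume that $\chi_Z=1$ for a nonzero stable divisor $Z$ on some $X_h$. Then there are an isocrystal $D$ of rank at least $2$ and a $G_L$-stable line subbundle of $\cE(D)$ that lies in $\cE(D')$ for no proper subisocrystal $D'$.
\end{lemma}

\begin{proof}
Write $Z=Z_1-Z_2$ with $Z_1,Z_2$ effective and of disjoint support. Both are stable. The elements $f_i=t_{Z_i}\in B^{\varphi^h=p^{\deg Z_i}}$ are eigenvectors for the same character $\chi$.

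They are linearly independent over $K$. Indeed, $f_1=cf_2$ with $c\in K$ would give $\varphi^h(c)/c=p^{\deg Z}$. Then $\deg Z=0$ and $c\in\Q_{p^h}$, so that $Z=0$.

Put $u=\prod_{j=1}^{h-1}\varphi^j(f_2)$, and let $V\subset B$ be the $K$-span of the elements $\varphi^j(uf_i)$. This is an isocrystal of rank at least $2$. The group $G_L$ acts on it through the scalar character $N_{\Q_{p^h}/\Q_p}\circ\chi$.

Let $D=V^\vee$. The inclusion $V\subset B$ is an element $f\in(D\otimes B)^{\varphi=1}$. It spans a stable $\Q_p$-line, and it lies in $D'\otimes B$ for no proper subspace $D'$. The line subbundle containing the section $f$ has the required properties.
\end{proof}

\subsection{Modifications along a line bundle}

\begin{lemma}\label{lem:modify}
Let $D$ have rank $n\geq2$, and put $\cE=\cE(D)$. Let $\cL\subset\cE$ be a stable line subbundle that lies in $\cE(D')$ for no proper subisocrystal $D'$. For $m$ large enough and $a=(n-1)m-\deg\cE$, the lattice
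\[\Xi=t^{-a}\widehat\cL+t^m\widehat\cE\]
makes $(D,\Xi)$ weakly admissible but not admissible.
\end{lemma}

\begin{proof}
The lattice is stable, and $\deg\cE(D,\Xi)=\deg\cE+a-(n-1)m=0$. The bundle $\cE(D,\Xi)$ contains $\cL(a\cdot\infty)$, which has positive degree for large $m$. Hence $(D,\Xi)$ is not admissible.

Let $s$ bound the absolute values of the slopes of $D$, and let $D'$ be a nonzero proper subisocrystal. The map $\cL\to\cE(D/D')$ is nonzero. If it vanishes to order $\nu$ at $\infty$, then it extends to $\cL(\nu\cdot\infty)$. It follows that $\nu\leq s-\deg\cL$.

The module $\Xi_{D'}/t^m\widehat{\cE(D')}$ embeds in the kernel of
\[\Xi/t^m\widehat\cE=t^{-a}\widehat\cL/t^m\widehat\cL\longrightarrow(D/D')\otimes(\BdR/t^m\BdR^+),\]
and this kernel has length at most $\nu$. Consequently,
\[\deg\cE(D',\Xi_{D'})\leq\deg\cE(D')-m\dim D'+\nu\leq(n+1)s-\deg\cL-m.\]
The right hand side does not depend on $D'$, and it is negative for large $m$.
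\end{proof}

\begin{thm}\label{thm:criterion}
For a complete field $L$, the following are equivalent:
\begin{itemize}
\item[(i)] $L$ is a Colmez--Fontaine field;
\item[(ii)] $\chi_Z\neq1$ for all $h$ and all nonzero $G_L$-stable divisors $Z$ on $X_h$;
\item[(iii)] for every isocrystal $D$, every $G_L$-stable subbundle of $\cE(D)$ comes from a subisocrystal.
\end{itemize}
\end{thm}

\begin{proof}
Lemmas~\ref{lem:relation} and~\ref{lem:modify} show that (i) implies (ii). Lemma~\ref{lem:subbundles} shows that (ii) implies (iii).

Assume (iii), and let $(D,\Xi)$ be weakly admissible. If it is not admissible, then the first step $\mathcal F$ of the Harder--Narasimhan filtration of $\cE(D,\Xi)$ has positive degree. It is $G_L$-stable by uniqueness. The subbundle of $\cE(D)$ with the same generic fibre is also stable, so it equals some $\cE(D')$. Then $\mathcal F=\cE(D',\Xi_{D'})$, which contradicts weak admissibility.
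\end{proof}

\subsection{Two-step filtrations}

The numerical data in the next statement are those of Hartl's example for $\mathrm{GL}_5$; see \cite{Hartl13}. We need to control the field of definition.

\begin{prop}\label{prop:rank5}
If $L^\flat$ is not trivially valued, then there is a weakly admissible, non-admissible Hodge--Pink isocrystal of rank $5$ over $L$ given by a two-step filtration.
\end{prop}

\begin{proof}
Let $D_0$ and $D$ be the simple isocrystals with $\cE(D_0)=\cO(-1/2)$ and $\cE(D)=\cO(-2/5)$. The isocrystal $D_0^\vee\otimes D$ is simple of slope $-1/10$. Hence $\operatorname{Hom}(\cE(D_0),\cE(D))\cong B^{\varphi^{10}=p}$ equivariantly. By (F3), a nonzero element of $\mathfrak m_{L^\flat}$ gives a nonzero equivariant map $\cE(D_0)\to\cE(D)$.

This map is injective, because an image of rank one would have degree between $-1/2$ and $-2/5$. The saturation $\cS$ of its image is therefore a $G_L$-stable subbundle of rank $2$ and degree at least $-1$.

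Put $\Xi=t^{-1}\widehat\cS+\widehat{\cE(D)}$. Then $\deg\cE(D,\Xi)=0$, so $(D,\Xi)$ is weakly admissible, as $D$ is simple. It is not admissible, since $\cS(\infty)\subset\cE(D,\Xi)$ has positive degree.
\end{proof}

\section{Ramification-theoretic considerations}\label{sec:ram}

In this section and the next, $K_0\subset K_1\subset\cdots$ are finite extensions of $K$, with union $K_\infty$, and $L$ is the completion of $K_\infty$. Put $e_n=v_{K_n}(p)$. All finite extensions of $K$ are totally ramified.

\begin{lemma}\label{lem:finite}
If the tower satisfies \textup{(R1)}, then every finite extension of $L$ is the completion of a tower satisfying \textup{(R1)}.
\end{lemma}

\begin{proof}
By Krasner's lemma, the extension is the completion of $K_\infty K'$ for a finite extension $K'/K$. Put $K_n'=K_nK'$. The different of $K_m'/K_n'$ divides that of $K_m/K_n$. Thus (R1) holds with the constant $c\,[K':K]$.
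\end{proof}

\subsection{Approximate $p$th roots}

\begin{lemma}\label{lem:roots}
Let $M'/M$ be an extension of finite extensions of $K$. Put $e=v_M(p)$ and $d=v_M(\fD_{M'/M})$, and assume that $e\geq2$.
\begin{itemize}
\item[(i)] Let $f\in\cO_M$ and $g\in\cO_{M'}$ satisfy $v_M(f-g^p)\geq r$, where $r\leq e$. Then there is $f_1\in\cO_M$ with $v_M(f-f_1^p)\geq r-d$.
\item[(ii)] For every uniformizer $\pi$ of $M$, there is $g\in\cO_{M'}$ with $v_M(\pi-g^p)\geq\min(d,e)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N=[M':M]$, and let $\pi$ and $\pi'$ be uniformizers of $M$ and $M'$. We identify $\cO_{M'}/p$ with $k[T]/T^{eN}$ by means of $\pi'$. Choose $P\in W(k)[T]$ with $P(\pi')=\pi$. Its reduction $\bar P\in k[T]$ has order $N$ at $T=0$.

By Weierstrass preparation, $\cO_M[[T]]/(P-\pi)$ is free of rank $N$ over $\cO_M$. Its surjection onto $\cO_{M'}$ is thus an isomorphism. Hence the derivative $P'(\pi')$ generates the different, and
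\begin{equation}\label{eq:ord}
\min(\ord\bar P',eN)=N\min(d,e).
\end{equation}
In particular, every exponent prime to $p$ that occurs in $\bar P$ exceeds $N\min(d,e)$. The remaining terms of $\bar P$ form a $p$th power. This proves (ii).

For (i), we may assume that $d<r$, since otherwise $f_1=0$ will do. Then $\ord\bar P'=Nd$ by \eqref{eq:ord}. Represent $f$ and $g$ modulo $p$ as $F(\pi)$ and $G(\pi')$ with $F,G\in k[T]$. We have $\ord(F(\bar P)-G^p)\geq rN$. Differentiating gives
\[N\ord F'+Nd\geq rN-1.\]
So every exponent prime to $p$ that occurs in $F$ is at least $r-d$. Again the remaining terms form a $p$th power.
\end{proof}

Recall that $\cO_{L^\flat}=\varprojlim_{x\mapsto x^p}\cO_{K_\infty}/p$.

\begin{prop}\label{prop:trivial}
If \textup{(R1)} holds, then $L^\flat$ is trivially valued.
\end{prop}

\begin{proof}
Suppose not. Then there are $x_j\in\cO_{K_\infty}$ for $j\geq0$ with
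\[x_{j+1}^p\equiv x_j\pmod p,\qquad 0<v(x_0)\leq\frac1{p(c+1)}.\]
Note that $v(x_j)=v(x_0)/p^j$. Choose $M=K_n$ containing $x_0$, and put $e=v_M(p)$, so that $e\geq2$. Define $r_0=e$ and $r_{j+1}=(r_j-c)/p$. Then $e/p^j-c\leq r_j\leq e$.

We claim that there are $f_j\in\cO_M$ with $v_M(f_j-x_j)\geq r_j$. Take $f_0=x_0$. Given $f_j$, we have $v_M(f_j-x_{j+1}^p)\geq r_j$. Lemma~\ref{lem:roots}(i) provides $f_{j+1}\in\cO_M$ with $v_M(f_{j+1}^p-x_{j+1}^p)\geq r_j-c$. Since Frobenius is additive modulo $p$, we get $v_M(f_{j+1}-x_{j+1})\geq r_{j+1}$, as claimed.

Let $j$ be minimal with $v_M(x_j)<1$. As $v_M(x_0)\geq1$, we have $e\,v(x_0)/p^j=v_M(x_j)\geq1/p$. Hence $e/p^j\geq c+1$, and so $r_j\geq1$. It follows that $v_M(f_j)=v_M(x_j)$ lies strictly between $0$ and $1$. This is impossible for an element of $M$.
\end{proof}

\begin{prop}\label{prop:nontrivial}
If \textup{(R2)} holds, then $L^\flat$ is not trivially valued.
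\end{prop}

\begin{proof}
We have $e_n=e_0p^n$, so $\beta_n=\min(d_n,e_n)$ tends to infinity. After renumbering, we may assume that $\beta_n>1$ for all $n$. By Lemma~\ref{lem:roots}(ii), we can inductively choose uniformizers $\pi_n$ of $K_n$ with $v(\pi_{n+1}^p-\pi_n)\geq\beta_n/e_n$. For $n\geq j$, we obtain
\[v\Big(\pi_{n+1}^{p^{n+1-j}}-\pi_n^{p^{n-j}}\Big)\geq\min\Big(1,\frac{\beta_n}{e_0p^j}\Big).\]
Thus for fixed $j$, the class of $\pi_n^{p^{n-j}}$ in $\cO_{K_\infty}/p$ is eventually constant. Let $x_j$ be its eventual value. Then $x_{j+1}^p=x_j$, and $x_j$ has valuation $1/(e_0p^j)<1$. The sequence $(x_j)$ is a nonzero element of $\mathfrak m_{L^\flat}$.
\end{proof}

\subsection{Periods of characters}

Let $M/K$ be finite with $e=v_M(p)$, and let $M'/M$ be cyclic of degree $p^j$. Let $1\leq u_1<\dots<u_j$ be its upper ramification breaks, and put $\delta=v_M(\fD_{M'/M})$. We will use the following inequalities:
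\begin{gather}
(u_j+1)/2\leq\delta\leq u_j+1,\label{eq:diff}\\
v_M(\Tr_{M'/M}z)\geq v_M(z)+\delta-1\quad\text{for } z\in M',\label{eq:trace}\\
u_{i+1}\geq u_i+\min(u_i,e)\quad\text{for } 1\leq i<j.\label{eq:marshall}
\end{gather}
The first follows from $\delta=\int_{-1}^{u_j}(1-|\Gal(M'/M)^u|^{-1})\,du$. The second follows from \cite[III, \S3, Proposition~7]{Serre}. The third is a weak form of Marshall's inequality $u_{i+1}\geq\min(pu_i,u_i+e)$ from \cite{Marshall}.

We also use Ax's theorem \cite{Ax}. If $N/K$ is algebraic and $w\in C$ satisfies $v(gw-w)\geq r$ for all $g\in G_N$, then $v(w-w')\geq r-3$ for some $w'\in N$.

\begin{prop}\label{prop:periods}
Assume \textup{(R1)}. Let $\chi\colon G_L\to\Z_p^\times$ be a continuous character. If there is $\tau\in C^\times$ with $g\tau=\chi(g)\tau$ for all $g\in G_L$, then $\chi$ has finite order.
\end{prop}

\begin{proof}
Suppose that $\chi$ has infinite order. We apply the Iwasawa logarithm to $\tau$ and divide by a power of $p$. This gives $w\in C$ and a surjective homomorphism $\ell\colon G_L\to\Z_p$ with $gw-w=\ell(g)$. Fix $\gamma\in G_L$ with $\ell(\gamma)=1$.

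For each $j\geq1$, the character $\ell\bmod p^j$ extends to $G_{K_n}$ for large $n$. Fix such an extension; any two agree after $n$ is increased. It cuts out a cyclic extension $M_{n,j}/K_n$ of degree $p^j$. Let $u_j(n)$ be its largest upper break, and put $\delta_j(n)=v_{K_n}(\fD_{M_{n,j}/K_n})$. For $n$ large in terms of $j$, the upper breaks of $M_{n,j}/K_n$ are $u_1(n),\dots,u_j(n)$.

We first bound $u_j(n)$ from above. By Ax's theorem, there is $w_j\in\bigcup_nM_{n,j}$ with $v(w-w_j)\geq j-3$. The element $z=1+w_j-\gamma w_j$ then satisfies $v(z)\geq j-3$. For large $n$, it lies in $M_{n,j}$ and has trace $p^j$ over $K_n$. By \eqref{eq:trace}, we get $\delta_j(n)\leq3e_n+1$. Hence \eqref{eq:diff} gives
\begin{equation}\label{eq:upper}
u_j(n)\leq8e_n\qquad\text{for $n$ large in terms of $j$.}
\end{equation}

We now bound $u_j(n)$ from below. Fix $i\geq2c+2$ and a large $n_0$. By \eqref{eq:marshall} we have $u_i(n_0)\geq i$, so $\delta_i(n_0)\geq c+1$. For $n\geq n_0$, transitivity of the different and (R1) give
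\[v(\fD_{M_{n,i}/K_n})\geq v(\fD_{M_{n_0,i}/K_{n_0}})-v(\fD_{K_n/K_{n_0}})\geq\frac1{e_{n_0}}.\]
Therefore $2u_i(n)\geq\delta_i(n)\geq e_n/e_{n_0}$. Applying \eqref{eq:marshall} repeatedly, we find that
\[u_j(n)\geq\frac{(j-i)\,e_n}{2e_{n_0}}\]
for $j>i$ and $n$ large in terms of $j$. For $j>i+16e_{n_0}$, this contradicts \eqref{eq:upper}.
\end{proof}

\section{Admissibility in towers}\label{sec:towers}

\begin{lemma}\label{lem:orbits}
If \textup{(R1)} holds, then $\infty$ is the only closed point of $X$ with finite $G_L$-orbit.
\end{lemma}

\begin{proof}
Suppose that $x\neq\infty$ has finite orbit. By Lemma~\ref{lem:finite}, we are free to replace $L$ by a finite extension, so we may assume that $x$ is fixed. Then $G_L$ acts on $t_x=\log[\varepsilon]$ through a continuous character $\chi\colon G_L\to\Z_p^\times$.

By (F2), the period $\theta(t_x)$ is nonzero. Proposition~\ref{prop:periods} shows that $\chi$ has finite order, so we may assume that $\chi=1$. Then $\varepsilon-1$ is a nonzero element of $\mathfrak m_{L^\flat}$, contrary to Proposition~\ref{prop:trivial}.
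\end{proof}

\begin{thm}\label{thm:towers}
If \textup{(R1)} holds, then $L$ is a Colmez--Fontaine field. If \textup{(R2)} holds, then there is a weakly admissible, non-admissible isocrystal of rank $5$ with a two-step filtration over $L$.

If all steps have degree $p$ and $(d_n)$ is non-decreasing, then $L$ is a Colmez--Fontaine field if and only if $(d_n)$ is bounded.
\end{thm}

\begin{proof}
Assume (R1), and let $Z\neq0$ be a stable divisor on $X_h$. By Lemma~\ref{lem:orbits}, it is supported above $\infty$. By (F3), $\chi_Z$ is then the restriction to $G_L$ of
\[\psi=\prod_{i=0}^{h-1}(\varphi^i\circ\chi_h)^{n_i}\colon G_K\to\Z_{p^h}^\times,\]
where the integers $n_i$ are not all zero. The character $\psi$ has infinite order, because $\chi_h$ is surjective and the automorphisms $\varphi^i$ of $\Q_{p^h}$ are linearly independent.

If $\chi_Z=1$, then $K_\infty$ contains the field cut out by $\psi$, and hence a $\Z_p$-extension of $K$. The differents of its layers are unbounded by \eqref{eq:diff} and \eqref{eq:marshall}. This contradicts (R1). Thus $\chi_Z\neq1$, and Theorem~\ref{thm:criterion} applies.

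The assertion under (R2) follows from Propositions~\ref{prop:nontrivial} and~\ref{prop:rank5}.

If all steps have degree $p$, then
\begin{equation}\label{eq:sum}
v_{K_n}(\fD_{K_m/K_n})=\sum_{n\leq i<m}d_i\,p^{n-i}.
\end{equation}
So a bounded sequence $(d_n)$ gives (R1), while an unbounded non-decreasing one gives (R2).
\end{proof}

\begin{cor}
Suppose that there is an integer $b\geq0$ such that each $K_{n+1}/K_n$ is Galois with lower ramification breaks at most $b$. Then $L$ is a Colmez--Fontaine field. In particular, this holds for every tower of weakly ramified Galois extensions.
\end{cor}

\begin{proof}
Hilbert's formula \cite[IV, \S1, Proposition~4]{Serre} gives
\[v(\fD_{K_{i+1}/K_i})\leq(b+1)\Big(\frac1{e_i}-\frac1{e_{i+1}}\Big).\]
Summing over $n\leq i<m$ yields (R1) with $c=b+1$.
\end{proof}

\begin{cor}
Let $M/\Q_p$ be finite, and let $M_\infty/M$ be any infinite totally ramified Galois extension. Then the completion of $M_\infty K$ is not a Colmez--Fontaine field.
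\end{cor}

\begin{proof}
The tame part of $M_\infty/M$ is finite, so we may assume that the Galois group is pro-$p$. Put $M_0=M$. Let $M_i$ be the compositum of $M_{i-1}$ and all its cyclic extensions of degree $p$ and break $i$ inside $M_\infty$.

Suppose inductively that $M_{i-1}/M$ is finite, and that all cyclic degree $p$ extensions of $M_{i-1}$ in $M_\infty$ have break at least $i$. Then every finite quotient $\Delta$ of $\Gal(M_\infty/M_{i-1})$ equals its $i$th lower ramification group $\Delta_i$. The quotient $\Delta/\Delta_{i+1}$ corresponds to the intersection with $M_i$, and it embeds in the residue field of $M$. Hence $M_i/M_{i-1}$ is finite and elementary abelian, with no break other than $i$. Moreover, all cyclic degree $p$ extensions of $M_i$ in $M_\infty$ have break at least $i+1$.

Such extensions exist for every $i$, so infinitely many steps $M_i/M_{i-1}$ are nontrivial. Refining them into steps of degree $p$ and composing with $K$, we obtain a tower satisfying (R2). Propositions~\ref{prop:nontrivial} and~\ref{prop:rank5} conclude the proof.
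\end{proof}

\begin{ex}
Let $K_n=K(\pi_n)$ be the tower from the introduction, with $1\leq b_n\leq p^n$. Each step is given by an Eisenstein polynomial, whose derivative shows that $d_n=b_n$. By \eqref{eq:sum}, the differents over $K$ have valuation at most $\sum b_np^{-n}$. This sum is finite both for $b_n=1$ and for $b_n=n+1$. The first tower satisfies (R1), and the second satisfies (R2).
\end{ex}

\section{Failure of the tilting criterion}\label{sec:tilt}

We first construct a perfectoid field of characteristic $p$ with a $\Z_p$-action whose only invariants are constants. We then realise it as the tilt of a completed $\Z_p$-extension.

\subsection{Computation of invariants}

Choose $w_1,w_2\in(1,3/2)$ such that $1,w_1,w_2$ are linearly independent over $\Q$. Let $E$ be the completion of $k(x_1,x_2)$ for the monomial valuation with $v(x_i)=w_i$. Let $F$ be the completed perfection of $E$. Put $\varepsilon_i=1+x_i$, and define
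\[\gamma(\varepsilon_i)=\varepsilon_i^{1+p^2},\qquad\text{that is,}\qquad\gamma(x_i)=x_i+(1+x_i)x_i^{p^2}.\]
This gives an isometric $k$-automorphism of $E$, and hence of $F$. It satisfies
\begin{equation}\label{eq:gamma}
v(\gamma f-f)\geq v(f)+p^2-1\qquad\text{for } f\in E.
\end{equation}
We have $\gamma^{p^n}f\to f$ for all $f\in F$, since this holds for the $p$-power roots of $\varepsilon_1$ and $\varepsilon_2$.

The next argument follows the treatment of $\gamma-1$ on the kernel of $\psi$ by Cherbonnier--Colmez \cite{CC}.

\begin{lemma}\label{lem:invariants}
We have $F^\gamma=k$.
\end{lemma}

\begin{proof}
Using multi-index notation, we have $E^{1/p}=\bigoplus_a\varepsilon^{a/p}E$, where $a$ runs over $\{0,\dots,p-1\}^2$. For $f\in E$,
\[(\gamma-1)(\varepsilon^{a/p}f)=\varepsilon^{a/p}\big((\varepsilon^{pa}-1)\gamma f+(\gamma f-f)\big).\]
If $a\neq0$, then $v(\varepsilon^{pa}-1)<3p/2\leq p^2-1$. By \eqref{eq:gamma}, the map $\gamma-1$ is then injective on $\varepsilon^{a/p}E$. Therefore $(E^{1/p})^\gamma=E^\gamma$. So $E^\gamma$ is perfect, and it lies in $\bigcap_jE^{p^j}=k$. It follows that $(E^{1/p^j})^\gamma=k$ for all $j$.

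The projection $E^{1/p}\to E$ onto the summand $a=0$ commutes with $\gamma$. It lowers valuations by at most $3$. Indeed, the elements $x^{a/p}$ form an orthogonal $E$-basis, have valuation less than $3$, and project to $\pm1$. Conjugating by Frobenius, we get projections $E^{1/p^{j+1}}\to E^{1/p^j}$ that lower valuations by at most $3/p^j$.

Their composites extend to equivariant projections $R_j\colon F\to E^{1/p^j}$ that lower valuations by at most $6$. By density, $R_jf\to f$ for all $f\in F$. If $f$ is invariant, then every $R_jf$ lies in $k$, and so does $f$.
\end{proof}

\subsection{Construction of the field}

\begin{lemma}\label{lem:Omega}
There is a complete field $\Omega$ with residue field $k$ and an isometric $K$-automorphism $\gamma$ of $\Omega$ with the following properties:
\begin{itemize}
\item[(i)] the union of the fixed fields of the $\gamma^{p^n}$ is dense in $\Omega$;
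\item[(ii)] there is a $\gamma$-equivariant isomorphism of valued fields $F\cong\Omega^\flat$.
\end{itemize}
\end{lemma}

\begin{proof}
Equip $A=W(\cO_F)[1/p,1/[x_1]]$ with the Gauss valuation
\[v\Big(\sum[f_i]p^i\Big)=\min_i\,(v(f_i)+i).\]
The automorphism $\gamma$ acts isometrically on $A$, and the Teichm\"uller map $\cO_F\to A$ is continuous.

Let $(f_s)_{s\geq1}$ be a sequence in $\cO_F$ in which each element of a countable dense subset occurs infinitely often. For each $s$, choose a power $N_s$ of $p$ with $v(\gamma^{N_s}[f_s]-[f_s])\geq s+1$. Adjoin to $A$ indeterminates $U_{s,j}$ for $j\in\Z/N_s\Z$, and set $\gamma U_{s,j}=U_{s,j+1}$. Put
\[Y_{s,i}=(\gamma-1)^i\big(U_{s,0}-[f_s]\big).\]
The $Y_{s,i}$ with $0\leq i<N_s$ arise from the $U_{s,j}$ by a unitriangular affine change of variables. So they are also free generators of the polynomial ring $A[U]$. We give this ring the monomial valuation with $v(Y_{s,i})=r_{s,i}$, where
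\[s<r_{s,0}<\dots<r_{s,N_s-1}<s+1.\]
We choose these numbers such that $1,w_1,w_2$ and all the $r_{s,i}$ are linearly independent over $\Q$.

We have $\gamma Y_{s,i}=Y_{s,i}+Y_{s,i+1}$. Furthermore, $(\gamma-1)^{N_s}-(\gamma^{N_s}-1)$ is $p$ times an integral polynomial in $\gamma-1$ of degree less than $N_s$. This shows that $v(Y_{s,N_s})\geq s+1$. Thus $v(\gamma Y_{s,i}-Y_{s,i})>v(Y_{s,i})$ for all $i<N_s$, and $\gamma$ is an isometry of $A[U]$.

Let $\Omega$ be the completion of the fraction field of $A[U]$. The closure of the union in (i) is a closed subfield containing $K$ and all the $U_{s,j}$. Since $v(U_{s,0}-[f_s])>s$, it contains $[f]$ for all $f\in\cO_F$. Hence it contains $A[U]$, which proves (i).

For (ii), let $\Lambda$ be the free abelian group of Laurent monomials in $p$ and the $Y_{s,i}$. Nonzero terms $[f]\mu$ with distinct $\mu\in\Lambda$ have distinct valuations. The finite sums $\sum_\mu[f_\mu]\mu$ are dense in $A[Y^{\pm1}]$. So every nonzero element of the completion of this ring has the form $[f]\mu(1+z)$ with $v(z)>0$. That completion is therefore a field with residue field $k$, and it equals $\Omega$.

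Let $Q_\mu\subset\cO_\Omega/p$ be the set of classes of the elements $[f]\mu$ of non-negative valuation. It is an additive subgroup, because
\[v([f]+[f']-[f+f'])\geq1+\min(v(f),v(f')).\]
By the previous paragraph, $\cO_\Omega/p=\bigoplus_{\mu\in\Lambda}Q_\mu$, and this is a $\Lambda$-graded ring of characteristic $p$.

A $p^n$th power in this ring is supported on monomials that are $p^n$th powers in $\Lambda$. Since $\Lambda$ is free, an element that is a $p^n$th power for all $n$ lies in $Q_1$. We have $Q_1=\cO_F/\mathfrak a$, where $\mathfrak a=\{f:v(f)\geq1\}$. Hence
\[\cO_{\Omega^\flat}=\varprojlim\cO_\Omega/p=\varprojlim\cO_F/\mathfrak a=\cO_F,\]
compatibly with $v$ and $\gamma$.
\end{proof}

\begin{thm}\label{thm:tilt}
The field $L=\Omega^\gamma$ is complete, has residue field $k$, and satisfies $L^\flat=k$. There is a weakly admissible Hodge--Pink isocrystal of rank $2$ over $L$ that is not admissible.
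\end{thm}

\begin{proof}
The field $L$ is closed in $\Omega$ and contains $K$. By Lemmas~\ref{lem:Omega}(ii) and~\ref{lem:invariants}, we have $L^\flat=F^\gamma=k$.

By Lemma~\ref{lem:Omega}(i) and Artin's lemma, $\Omega$ is the completion of a Galois extension of $L$ with group $\gamma^{\Z_p}$. We may thus view $\Omega$ inside $C$, and $F$ inside $C^\flat$. By continuity, there is a character $\chi\colon G_L\to1+p^2\Z_p$ with $g\varepsilon_i=\varepsilon_i^{\chi(g)}$ for $i=1,2$.

So $G_L$ acts on both $\tau_1=\log[\varepsilon_1]$ and $\tau_2=\log[\varepsilon_2]$ through $\chi$. For $a\in\Q_p^\times$, the valuation of $\varepsilon_i^a-1$ is a nonzero rational multiple of $w_i$. Hence $\tau_1$ and $\tau_2$ are linearly independent over $\Q_p$, by (F2).

Let $D=K^2$ be the trivial isocrystal. Its subisocrystals come from the subspaces of $\Q_p^2$. The map $(\tau_1,\tau_2)\colon\cO(-1)\to\cO^2=\cE(D)$ therefore defines a stable line subbundle that lies in $\cE(D')$ for no proper subisocrystal $D'$. Lemma~\ref{lem:modify} now provides the required lattice.
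\end{proof}

\end{document}
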